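\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}

\title{A short existence proof for the reflected forward-backward system\\ of mean field games of optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cosso, D'Andolfi and Dumitrescu described the randomized equilibria of a mean field game of optimal stopping by a reflected forward-backward McKean--Vlasov system, and proved that this system has a solution. We give a short proof of their theorem. The expected reward is a continuous function of two survival processes in the weak $L^2$ topology, so Brouwer's theorem provides an equilibrium. One reflected backward equation is then solved at this equilibrium, and one integration by parts yields both Skorokhod-type conditions. The argument involves no set-valued map and no stability theory for reflected equations. It also removes all differentiability assumptions from the theorem.
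\end{abstract}

\noindent{\bf Keywords:} mean field games of optimal stopping; randomized stopping; reflected backward stochastic differential equations; Brouwer's fixed-point theorem.

\medskip

\noindent{\bf Mathematics Subject Classification (2020):} 91A16, 60G40, 60H10.

\section{Introduction}

The purpose of this paper is to simplify the proof of the main existence theorem of Cosso, D'Andolfi and Dumitrescu \cite[Theorem 2.14]{CDD} for mean field games of optimal stopping.

In their model a strategy is a survival process $L$. It is adapted, c\`adl\`ag and non-increasing, with $L_{0^-}=1$ and $L_T=0$, and $L_t$ is the conditional probability of not having stopped by time $t$. When the population uses $L$, the state of a typical player follows
\begin{equation}\label{SDE}
X_t=X_0+\int_0^t b\big(s,X_s,\E[\bar b(s,X_s)L_s]\big)\,ds+\int_0^t\sigma\big(s,X_s,\E[\bar\sigma(s,X_s)L_s]\big)\,dW_s .
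\end{equation}
Her running reward and her reward upon stopping are
\begin{equation}\label{data}
F_t=f\big(t,X_t,\E[\bar f(t,X_t)L_t]\big),\qquad
\xi_t=h\bigg(t,X_t,\E\bigg[\int_{0^-}^T\phi(t-s)\,dL_s\bigg]\bigg).
\end{equation}
Her value process solves the reflected backward stochastic differential equation (RBSDE)
\begin{equation}\label{RBSDE}
Y_t=\xi_T+\int_t^TF_s\,ds+A_T-A_t-\int_t^T(Z_s,dW_s),\qquad Y_t\ge\xi_t,\qquad\int_0^T(Y_t-\xi_t)\,dA_t=0,
\end{equation}
and the optimality of $L$ is expressed by two Skorokhod-type conditions:
\begin{equation}\label{Sk}
\int_{0^-}^T(Y_t-\xi_t)\,dL_t=0,\qquad\int_{0^-}^TA_t\,dL_t=0 .
\end{equation}
Together, \eqref{SDE}--\eqref{Sk} form the reflected forward-backward McKean--Vlasov system (MKV-RFBSDE) of \cite{CDD}. The theorem asserts that it has a solution $(X,Y,Z,A,L)$.

\paragraph{Literature review.}
The only earlier proof of this theorem that we know is the one in \cite{CDD}. It applies the Kakutani--Fan--Glicksberg theorem to the set-valued map defined by \eqref{Sk}. Most of the effort goes into showing that this map has a closed graph, which takes seven intermediate results \cite[Lemma 2.7 to Proposition 2.13]{CDD}. These use It\^o's formula and Helly's theorem for the interaction terms, stability estimates for RBSDEs, and a Koml\'os-type theorem for random measures.

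Equilibria have been constructed in other formulations of the game: by obstacle problems in \cite{Bertucci}, by weak convergence in \cite{CDL}, and by linear programming in \cite{BDT,DLT}. Closer to our setting are \cite{DDFX}, where strategies are monotone processes and the state does not depend on the population, and \cite{FP}, which uses the compactness of randomized stopping times and the continuity of the reward.

Our tools are classical. The compactness of randomized stopping times and their continuous action on continuous processes go back to Baxter and Chacon \cite{BC} and Meyer \cite{Meyer}. Touzi and Vieille \cite{TV} used the weak $L^2$ topology in stopping games. The fixed-point argument is that of Nikaid\^o and Isoda \cite{NI}, a special case of Ky Fan's inequality \cite{Fan}. Testing optimality against a martingale that dominates the reward is an idea of Davis and Karatzas \cite{DK}; for randomized stopping see \cite[Section 5]{PP} and \cite[Theorem 3.3]{CDD}. We prove below what we need from these works.

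\paragraph{Our contributions.}
\begin{itemize}
\item[(i)] We find $L$ before solving any backward equation. The fixed-point argument involves only the expected reward, and the RBSDE is solved once, at the end. Hence we never study how $(Y,Z,A)$ depends on $L$, and we never pass to the limit in \eqref{Sk}.
\item[(ii)] We handle all the terms $\E[\psi(t,X_t)L_t]$ with one observation. If survival processes converge weakly in $L^2(dt\otimes d\mathbb P)$, then they converge weakly in $L^2(\mathbb P)$ at each time outside a countable set. This requires no smoothness of $\psi$.
\item[(iii)] The result is slightly stronger than \cite[Theorem 2.14]{CDD}. The functions $\bar b,\bar\sigma,\bar f,\phi$ need not be differentiable, and $f,h$ need not be Lipschitz in the interaction.
\end{itemize}
Besides textbook analysis and stochastic calculus, we quote only Brouwer's theorem and the solvability of an RBSDE with given data. No result of \cite{CDD} is used.

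\paragraph{Organization of the paper.}
Section \ref{S:Existence} first fixes the setting and treats \eqref{SDE} and \eqref{RBSDE} for a given $L$. The existence proof occupies Section \ref{S:Proof}, which ends with Theorem \ref{T:main} and two extensions.

\section{Existence via Brouwer's fixed-point theorem}\label{S:Existence}

\paragraph{Probabilistic setting, notation and assumptions.}
Fix $T>0$ and $q\ge2$. A complete probability space $(\Omega,\mathcal F,\mathbb P)$ carries a $d'$-dimensional Brownian motion $W$ and an independent $\R^d$-valued random variable $X_0\in L^q$. The filtration $\{\mathcal F_t\}_{t\in[0,T]}$ is the augmented one generated by $X_0$ and $W$; it is right-continuous. We write $\|\cdot\|_\infty$ for the supremum norm in time, and we use the following spaces.
\begin{itemize}
\item $\mathbb H^2$ is the Hilbert space of progressively measurable processes $Z$ with $\E\int_0^T|Z_t|^2dt<\infty$.
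\item $\mathbb S^p$ is the Banach space of continuous adapted processes $Y$ with $\E\|Y\|_\infty^p<\infty$.
\item $\mathbb A^2$ consists of the non-decreasing processes $A\in\mathbb S^2$ with $A_0=0$.
\item $\V\subset\mathbb H^2$ is the convex set of adapted, c\`adl\`ag, non-increasing, $[0,1]$-valued processes $L$ with $L_T=0$. We put $L_{0^-}=1$, and we always equip $\V$ with the \emph{weak} topology of $\mathbb H^2$.
\end{itemize}
For $L\in\V$, let $\mu^L=-dL$ be the random probability measure on $[0,T]$ with $\mu^L((t,T])=L_t$. If $U$ is a real continuous process, not necessarily adapted, with $\|U\|_\infty\in L^2$, we set
\[
\langle U,L\rangle:=\E\int_{[0,T]}U_t\,\mu^L(dt)=-\E\int_{0^-}^TU_t\,dL_t .
\]
This pairing is linear in $U$ and affine in $L$, and
\begin{equation}\label{bound}
|\langle U,L\rangle|\le\E\|U\|_\infty .
\end{equation}

All coefficients are measurable. The functions $b,\sigma,f$ are defined on $[0,T]\times\R^d\times\R^k$ and take values in $\R^d$, $\R^{d\times d'}$, $\R$, respectively. Moreover $\bar b,\bar\sigma,\bar f\colon[0,T]\times\R^d\to\R^k$, $h\colon[0,T]\times\R^d\times\R\to\R$ and $\phi\colon[-T,T]\to\R$.

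\begin{assumption}\label{A1}
For some $K\ge0$ and every $t$, the functions $b(t,\cdot,\cdot)$, $\sigma(t,\cdot,\cdot)$, $\bar b(t,\cdot)$, $\bar\sigma(t,\cdot)$ are $K$-Lipschitz, and their values at the origin have norm at most $K$.
\end{assumption}

\begin{assumption}\label{A2}\quad
\begin{enumerate}[1)]
\item The functions $h$ and $\phi$ are continuous, and so are $f(t,\cdot,\cdot)$ and $\bar f(t,\cdot)$ for every $t$.
\item For every $\rho>0$ there is a constant $K_\rho$ such that, for all $(t,x)$ and all $|m|,|w|\le\rho$,
\[
|f(t,x,m)|+|\bar f(t,x)|+|h(t,x,w)|\le K_\rho\big(1+|x|^{q/2}\big).
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{R:compare}
The hypotheses of \cite[Theorem 2.14]{CDD} imply ours. There $q\ge4$, and Assumption \ref{A1} is imposed. The functions $f$ and $h$ are uniformly Lipschitz in their last variable, and $f(t,x,0)$, $h(t,x,0)$, $\bar f(t,x)$ grow at most like $|x|^r$ with $r<q/2$. This gives item 2). In addition $h$ is continuous, $\phi$ is $\mathcal C^1$, $\bar f$ is $\mathcal C^{1,2}$, and $f$ is continuous in $x$, hence in $(x,m)$. This gives item 1). The terminal value $\zeta$ of \cite{CDD} is $\xi_T$.
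\end{remark}

Assumptions \ref{A1} and \ref{A2} are in force from now on.

\paragraph{The forward equation and the RBSDE for a given strategy.}
Both results of this paragraph are standard.

\begin{proposition}[\textit{The forward equation}]\label{P:SDE}
For each $L\in\V$, equation \eqref{SDE} has a unique solution $X^L\in\mathbb S^q$. There is a constant $C$ such that, for all $L,L'\in\V$,
\begin{equation}\label{stab}
\E\|X^{L'}-X^L\|_\infty^q\le C\sum_{\psi\in\{\bar b,\bar\sigma\}}\int_0^T\big|\E[\psi(t,X^L_t)(L'_t-L_t)]\big|^q\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi^L(X)$ be the right-hand side of \eqref{SDE}. Since $0\le L\le1$, Assumption \ref{A1} and the H\"older and Burkholder--Davis--Gundy inequalities show that $\Phi^L$ maps $\mathbb S^q$ into itself and that
\[
\E\sup_{s\le t}|\Phi^L(X)_s-\Phi^L(X')_s|^q\le c\int_0^t\E|X_s-X'_s|^q\,ds ,
\]
with $c>0$ independent of $L$. Thus $\Phi^L$ is a $\frac12$-contraction for the equivalent norm given by $\|X\|_*^q=\sup_te^{-2^qct}\,\E\sup_{s\le t}|X_s|^q$. Its fixed point is $X^L$. The contraction property of $\Phi^{L'}$ gives
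\[
\|X^{L'}-X^L\|_*\le2\,\|\Phi^{L'}(X^L)-\Phi^L(X^L)\|_* ,
\]
and the same two inequalities, applied to the right-hand side, give \eqref{stab}.
\end{proof}

Let $F^L$ and $\xi^L$ be the processes \eqref{data} built from $X^L$ and $L$. The two expectations in \eqref{data} are bounded functions of $t$, and the second is continuous. Hence $F^L\in\mathbb H^2$ and $\xi^L\in\mathbb S^2$ by Assumption \ref{A2}.

\begin{proposition}[\textit{The RBSDE with given data}, {\cite[Section 5]{EKPPQ}}]\label{P:RBSDE}
For all real processes $F\in\mathbb H^2$ and $\xi\in\mathbb S^2$, there is a triple $(Y,Z,A)\in\mathbb S^2\times\mathbb H^2\times\mathbb A^2$ satisfying \eqref{RBSDE}.
\end{proposition}

This is the Doob--Meyer decomposition of the Snell envelope of $\int_0^\cdot F_s\,ds+\xi$, with the martingale part written as a stochastic integral. In \cite{EKPPQ} the filtration is that of $W$ alone. Adding $X_0$ does not affect the construction, because every square-integrable martingale is still its initial value plus an integral against $W$. See also \cite[Section 3]{BPTZ} for general filtrations.

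\subsection{Existence of a solution of the MKV-RFBSDE system}\label{S:Proof}

For $L,M\in\V$, define
\[
R^L_t:=\int_0^tF^L_s\,ds+\xi^L_t,\qquad\qquad\Lambda(L,M):=\langle R^L,M\rangle .
\]
Then $R^L\in\mathbb S^2$, and $\Lambda(L,M)$ is the expected reward of a player who uses $M$ while the population uses $L$. We call $L$ an \emph{equilibrium} if $\Lambda(L,M)\le\Lambda(L,L)$ for all $M\in\V$. We shall show that $\V$ is compact and $\Lambda$ is continuous, deduce that an equilibrium exists, and check that it solves the system.

\paragraph{Properties of $\V$.}
The first lemma is also \cite[Lemma 2.4]{CDD}, and the argument is the same.

\begin{lemma}[\textit{Compactness}]\label{L:compact}
The space $\V$ is compact and metrizable.
\end{lemma}

\begin{proof}
The set $\V$ is bounded and convex in a separable Hilbert space, so it suffices to show that it is closed in norm. Let $L^n\in\V$ converge in norm and, after extraction, $dt\otimes d\mathbb P$-a.e. The process $\ell_t=\limsup_nL^n_t$ is adapted, non-increasing and $[0,1]$-valued. Put $L_t=\ell_{t^+}$ for $t<T$ and $L_T=0$. Then $L\in\V$, since the filtration is right-continuous. On each path, $L$ and $\ell$ differ at countably many times at most, so $L$ is the limit of $L^n$.
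\end{proof}

\begin{lemma}[\textit{Weak convergence of survival processes}]\label{L:weak}
Let $L^n\to L$ in $\V$.
\begin{enumerate}[a)]
\item $\langle U,L^n\rangle\to\langle U,L\rangle$ for every continuous process $U$, adapted or not, with $\|U\|_\infty\in L^2$.
\item There is a countable set $D\subset[0,T]$ such that $\E[\eta L^n_t]\to\E[\eta L_t]$ for all $t\notin D$ and all $\eta\in L^2(\mathbb P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $U^j$ be the piecewise linear interpolation of $U$ at the times $iT/j$, $0\le i\le j$. Its derivative satisfies $|\dot U^j|\le2j\|U\|_\infty/T$. By Fubini's theorem,
\[
\langle U^j,M\rangle=\E[U_0]+\E\int_0^T\dot U^j_t\,M_t\,dt,\qquad M\in\V .
\]
The last term is a bounded linear functional of $M\in\mathbb H^2$, so $\langle U^j,\cdot\rangle$ is continuous on $\V$. Dominated convergence gives $\E\|U^j-U\|_\infty\to0$. By \eqref{bound}, $\langle U,\cdot\rangle$ is therefore a uniform limit of continuous functions.

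b) Let $D$ be the set of atoms of the probability measure $\E[\mu^L(\cdot)]$. We may assume $\eta\ge0$. Apply a) to $U_t=\eta\varphi(t)$ with $\varphi\in\mathcal C([0,T])$. It shows that the finite measures $\E[\eta\mu^{L^n}(\cdot)]$ converge weakly to $\E[\eta\mu^L(\cdot)]$. If $t\notin D$, the limit has no atom at $t$, so the masses of $(t,T]$ converge. These masses are $\E[\eta L^n_t]$ and $\E[\eta L_t]$.
\end{proof}

\paragraph{Continuity of the reward.}
Since $D$ does not depend on $\eta$, we may let $\eta$ vary with $t$ in Lemma \ref{L:weak}.b). This is what controls the interaction terms.

\begin{proposition}[\textit{Continuity of $\Lambda$}]\label{P:cont}
The function $\Lambda$ is continuous on $\V\times\V$.
\end{proposition}

\begin{proof}
Let $L^n\to L$ and $M^n\to M$ in $\V$. Write $X^n,F^n,\xi^n,R^n$ for the processes attached to $L^n$, and $X,F,\xi,R$ for those attached to $L$. By \eqref{bound},
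\[
|\Lambda(L^n,M^n)-\Lambda(L,M)|\le\E\|R^n-R\|_\infty+|\langle R,M^n\rangle-\langle R,M\rangle| .
\]
The last term tends to zero by Lemma \ref{L:weak}.a). It remains to prove that $\E\|R^n-R\|_\infty\to0$, and it suffices to do so along some subsequence of an arbitrary subsequence.

\smallskip
\noindent\textsc{Step 1.} \emph{The state.} Lemma \ref{L:weak}.b), applied to the components of $\psi(t,X_t)\in L^2$, gives
\begin{equation}\label{key}
\E[\psi(t,X_t)(L^n_t-L_t)]\to0,\qquad t\notin D,\quad\psi\in\{\bar b,\bar\sigma,\bar f\}.
\end{equation}
These expectations are bounded uniformly in $n$ and $t$, so $X^n\to X$ in $\mathbb S^q$ by \eqref{stab}. Pass to a subsequence whose distances to $X$ in $\mathbb S^q$ are summable. Then
\[
\Theta:=1+\|X\|_\infty+\sum_n\|X^n-X\|_\infty\in L^q .
\]
In particular $\|X^n-X\|_\infty\to0$ a.s., and $\Theta$ dominates $|X|$ and every $|X^n|$.

\smallskip
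\noindent\textsc{Step 2.} \emph{The interactions.} Put
\[
m^n(t)=\E[\bar f(t,X^n_t)L^n_t],\qquad w^n(t)=-\langle\phi(t-\cdot),L^n\rangle ,
\]
and define $m,w$ in the same way from $X$ and $L$. These functions are bounded uniformly in $n$ and $t$. For $t\notin D$, dominated convergence and \eqref{key} give
\[
|m^n(t)-m(t)|\le\E|\bar f(t,X^n_t)-\bar f(t,X_t)|+\big|\E[\bar f(t,X_t)(L^n_t-L_t)]\big|\to0 .
\]
By Lemma \ref{L:weak}.a), $w^n\to w$ pointwise. The convergence is uniform, because every $w^n$ inherits the modulus of continuity of $\phi$.

\smallskip
\noindent\textsc{Step 3.} \emph{The rewards.} We have $F^n_t=f(t,X^n_t,m^n(t))$ and $\xi^n_t=h(t,X^n_t,w^n(t))$. Hence $F^n\to F$ a.e.\ for $dt\otimes d\mathbb P$. Since $h$ is uniformly continuous on compact sets, $\|\xi^n-\xi\|_\infty\to0$ a.s. By Assumption \ref{A2}, all these processes are bounded by a fixed multiple of $\Theta^{q/2}$. Dominated convergence yields
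\[
\E\|R^n-R\|_\infty\le\E\int_0^T|F^n_t-F_t|\,dt+\E\|\xi^n-\xi\|_\infty\to0 .\qedhere
\]
\end{proof}

\paragraph{Equilibrium and main existence result.}
Brouwer's theorem states that a continuous map from a finite-dimensional simplex into itself has a fixed point. We apply it as in \cite{NI}.

\begin{proposition}[\textit{Existence of an equilibrium}]\label{P:eq}
There is $L\in\V$ such that $\Lambda(L,M)\le\Lambda(L,L)$ for all $M\in\V$.
\end{proposition}

\begin{proof}
Suppose not. Then the open sets $\{L:\Lambda(L,M)>\Lambda(L,L)\}$, $M\in\V$, cover $\V$. Choose a finite subcover, given by $M^1,\dots,M^n$. The continuous functions
\[
a_i(L)=\big(\Lambda(L,M^i)-\Lambda(L,L)\big)^+,\qquad1\le i\le n,
\]
have a strictly positive sum on $\V$. For a probability vector $p\in\R^n$, let $L^p=\sum_ip_iM^i$. By Brouwer's theorem there is such a $p$ with $p_i=a_i(L^p)/\sum_ja_j(L^p)$ for all $i$. Thus $\Lambda(L^p,M^i)>\Lambda(L^p,L^p)$ whenever $p_i>0$. As $\Lambda$ is affine in its second argument, we reach the contradiction
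\[
\Lambda(L^p,L^p)=\sum_ip_i\,\Lambda(L^p,M^i)>\Lambda(L^p,L^p).\qedhere
\]
\end{proof}

By Remark \ref{R:compare}, the following theorem contains \cite[Theorem 2.14]{CDD}.

\begin{theorem}[\textit{Solvability of the MKV-RFBSDE system}]\label{T:main}
Under Assumptions \ref{A1} and \ref{A2}, system \eqref{SDE}--\eqref{Sk} has a solution $(X,Y,Z,A,L)\in\mathbb S^2\times\mathbb S^2\times\mathbb H^2\times\mathbb A^2\times\V$.
\end{theorem}

\begin{proof}
Let $L$ be an equilibrium, let $X=X^L$, and let $(Y,Z,A)$ solve \eqref{RBSDE} with $F=F^L$ and $\xi=\xi^L$. Only \eqref{Sk} has to be checked. Set $N_t=Y_0+\int_0^t(Z_s,dW_s)$. By \eqref{RBSDE},
\[
G:=N-R^L=(Y-\xi)+A\ge0 .
\]
For $M\in\V$, integration by parts, with $M_{0^-}=1$ and $M_T=0$, gives
\[
\int_{[0,T]}N_t\,\mu^M(dt)=Y_0+\int_0^TM_{t^-}\,(Z_t,dW_t).
\]
The stochastic integral has mean zero, so
\begin{equation}\label{gap}
\langle G,M\rangle=\E[Y_0]-\Lambda(L,M),\qquad M\in\V .
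\end{equation}
Since $L$ is an equilibrium, it minimizes $\langle G,\cdot\rangle$ over $\V$.

Let $\tau=\inf\{t:Y_t=\xi_t\}$. This is a stopping time, and $\tau\le T$ because $Y_T=\xi_T$. By continuity $Y_\tau=\xi_\tau$. Also $A_\tau=0$, because $A$ is continuous and increases only on $\{Y=\xi\}$. Comparing $L$ with $M_t=\mathbf 1_{t<\tau}$, we find
\[
0\le\langle Y-\xi,L\rangle+\langle A,L\rangle=\langle G,L\rangle\le\langle G,M\rangle=\E[G_\tau]=0 .
\]
The random variables $\int(Y-\xi)\,d\mu^L$ and $\int A\,d\mu^L$ are thus non-negative with mean zero. They vanish almost surely, which is \eqref{Sk}.
\end{proof}

\begin{remark}[\textit{Interaction through the exit states}]
The introduction of \cite{CDD} displays a more general obstacle, in which the last argument of $h$ is $w^L(t)=\langle\bar g(t,\cdot,X^L_\cdot),L\rangle$. Theorem \ref{T:main} remains true in this case if $\bar g$ is continuous and $|\bar g(t,s,x)|\le K(1+|x|^{q/2})$. Only the treatment of $w$ changes. In Step 2 above, the $w^n$ are still uniformly bounded. If $t_n\to t$, dominated convergence gives
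\[
\E\|\bar g(t_n,\cdot,X^n_\cdot)-\bar g(t,\cdot,X_\cdot)\|_\infty\to0,
\]
so $w^n(t_n)\to w(t)$ by \eqref{bound} and Lemma \ref{L:weak}.a). Taking $L^n=L$ shows that $w$ is continuous, and the general case then shows that $w^n\to w$ uniformly.
\end{remark}

\begin{remark}[\textit{Path-dependent coefficients}]
As in \cite[Remark 2.15]{CDD}, one may replace $X_t$ by the stopped path $X_{\cdot\wedge t}$ in all coefficients, and read Assumptions \ref{A1} and \ref{A2} with the supremum norm. In the proof of Proposition \ref{P:SDE}, $|X_s-X'_s|$ becomes $\sup_{u\le s}|X_u-X'_u|$. In Step 3, the stopped paths of a uniformly convergent sequence and of its limit form a compact set, so the uniform continuity of $h$ on compact sets still applies. The rest is unchanged, and no functional It\^o calculus is needed.
\end{remark}

\end{document}
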